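\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\di}{\partial}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[B\"acklund transformations of sine-Gordon type]{A short classification of B\"acklund transformations of sine-Gordon type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clelland and Ivey showed that the quasilinear, wavelike, autonomous B\"acklund transformations form a family of dimension at most $10$, apart from those in a degenerate class. They listed the underlying equations in all cases but one. We give a short proof of both results in which every calculation can be done by hand. It treats a transformation as one first-order system with two scalar reductions.

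The same argument settles the remaining case. There are eight normal forms, the dimension is exactly $8$, and the family left undetermined consists of explicit transformations between linear equations.
\end{abstract}

\maketitle

\section{Introduction}

B\"acklund's relation between two solutions $u,v$ of $z_{xy}=\sin z$ is simplest in the variables $h=\frac12(u+v)$ and $k=\frac12(u-v)$, where it reads
\begin{equation}\label{sg}
h_y=\lambda^{-1}\sin k,\qquad k_x=\lambda\sin h .
\end{equation}
What distinguishes this first-order system is that two independent functions of its unknowns, $h+k$ and $h-k$, each satisfy a closed second-order equation.

Clelland and Ivey \cite{CI} studied all transformations that resemble this one in being wavelike, quasilinear and autonomous. After setting aside transformations between certain Monge-integrable equations, they obtained two results:
\begin{enumerate}
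\item the transformations depend on at most $10$ parameters \cite[Theorem 4.1]{CI};
\item the underlying equations belong to an explicit list, except possibly for one further family, which they conjectured to be empty \cite[Theorem 4.17]{CI}.
\end{enumerate}
Their proof of (1) eliminates derivatives up to the fourth order. Their proof of (2) has many subcases, several of which are closed by long computations that are not displayed. We know of no other proof. Related classification problems are treated in \cite{MS} (auto-B\"acklund transformations of a restricted form), \cite{C02} (homogeneous transformations) and \cite{Hu} (generic transformations of rank one).

Here we prove (1) and (2) by putting every such transformation in the form $h_y=Q(h,k)$, $k_x=P(h,k)$. The coordinates $h,k$ come from \cite[Lemma 4.10]{CI}, where they serve in one case of the analysis. Regarding the two equations as quotients of a common system is the point of view of Anderson and Fels \cite{AF}. The new ingredients are a criterion that treats the two equations one at a time (Lemma \ref{red}) and a separation lemma (Lemma \ref{sep}). Together they leave three cases, each of which can be integrated directly.

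In \S\ref{form-sec} we derive the first-order formulation, and in \S\ref{sep-sec} we prove two lemmas on separation of variables. In \S\ref{class-sec} we obtain the bound (1) and then the full classification, Theorem \ref{main}. In \S\ref{disc-sec} we identify the family left open in \cite{CI} and explain two small corrections that the list printed there requires. No result of \cite{CI} is used in the proofs.

\section{First-order formulation of B\"acklund transformations}\label{form-sec}

\subsection{Transformations of sine-Gordon type}
All considerations are local. A transformation \emph{of sine-Gordon type} is a system
\begin{equation}\label{BT}
u_x=F_1v_x+F_0,\qquad v_y=G_1u_y+G_0,\qquad F_1G_1\ne0,1,
\end{equation}
with smooth coefficients depending on $(u,v)$, such that cross-differentiation yields equations $u_{xy}=f(u,u_x,u_y)$ and $v_{xy}=g(v,v_x,v_y)$. This is the coordinate form of a quasilinear, wavelike, autonomous normal transformation. The theorems of \cite[\S4]{CI} are stated in terms of it, so we take it as the definition and do not revisit the invariant descriptions in \cite[\S3]{CI}.

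The function $f$ has degree at most one in each of $u_x,u_y$. A term $A(u)u_xu_y$ is removed by replacing $u$ with $\int e^{-\int A\,du}\,du$, and the same applies to $g$. As in \cite{CI}, we therefore assume that the underlying equations are
\begin{equation}\label{PDEs}
u_{xy}=\alpha(u)u_x+\kappa(u)u_y+\mu(u),\qquad
v_{xy}=\eta(v)v_x+\beta(v)v_y+\xi(v).
\end{equation}
We write $F=F_1$, $G=G_1$ and $\Delta=1-FG$. Two transformations are \emph{equivalent} if they differ by affine changes of $u$ and of $v$ and by the interchanges $u\leftrightarrow v$ and $x\leftrightarrow y$. The interchanges replace $(F,G)$ by $(1/F,1/G)$ and $(1/G,1/F)$, respectively.

Since \eqref{PDEs} has no quadratic terms, the coefficients of $v_xu_y$ in the cross-derivatives of \eqref{BT} vanish:
\[F_u+GF_v=0,\qquad G_v+FG_u=0.\]
Hence $F\di_u+\di_v$ and $\di_u+G\di_v$ commute, and they are the coordinate fields $\di_h,\di_k$ of \emph{adapted coordinates} $h,k$. In these coordinates
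\begin{equation}\label{hk}
du=F\,dh+dk,\qquad dv=dh+G\,dk,\qquad F=F(h),\quad G=G(k),
\end{equation}
and \eqref{BT} becomes
\begin{equation}\label{sys}
h_y=Q(h,k),\qquad k_x=P(h,k),
\end{equation}
with $P=F_0/\Delta$ and $Q=G_0/\Delta$.

\subsection{Reductions}
\begin{definition}
A \emph{reduction} of a system \eqref{sys} is a function $z(h,k)$, with $z_{hk}=0$ and $z_hz_k\neq0$, for which \eqref{sys} implies an equation $z_{xy}=\alpha(z)z_x+\kappa(z)z_y+\mu(z)$.
\end{definition}

Thus a transformation of sine-Gordon type is a system \eqref{sys} together with two reductions $u,v$ whose differentials are independent. We recover $F=u_h/v_h$ and $G=v_k/u_k$. In this description $h$ and $k$ may be reparametrized separately.

Given $z$ with $z_{hk}=0$ and $z_hz_k\neq 0$, put $U(h)=1/z_h$, $V(k)=1/z_k$ and
\[
S=U\di_h-V\di_k,\qquad p=-S(Q/U),\qquad q=S(P/V).
\]
The functions annihilated by $S$ are the functions of $z$.

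\begin{lemma}\label{red}
The function $z$ is a reduction if and only if $p=p(k)$, $q=q(h)$ and $Pp'=Qq'$. In that case
\begin{gather*}
\alpha=U(Q/U)_h=VQ_k/U-p,\qquad \kappa=V(P/V)_k=UP_h/V-q,\\
\mu=pP/V+qQ/U.
\end{gather*}
\end{lemma}

\begin{proof}
The statement is invariant under reparametrization, so let $z=h+k$. Substituting $h_x=z_x-P$ and $k_y=z_y-Q$ in $z_{xy}=Q_x+P_y$ gives
\[z_{xy}=Q_hz_x+P_kz_y+pP+qQ .\]
We need $S$ to annihilate the three coefficients. Now $SQ_h=-p_h$ and $SP_k=q_k$. When these vanish, $S(pP+qQ)=Qq'-Pp'$.
\end{proof}

We write $w=Pp'=Qq'$, and use the subscripts $1$ and $2$ on $U,V,S,p,q,w$ for the reductions $u$ and $v$. In adapted coordinates, set $r=F'/F$ and $s=G'/G$. Lemma \ref{red} gives
\begin{gather}
Q_h=\eta=\alpha-rQ,\qquad P_k=\kappa=\beta-sP,\label{one}\\
FQ_k=\alpha+p_1=FG(\eta+p_2),\qquad GP_h=\beta+q_2=FG(\kappa+q_1).\label{two}
\end{gather}

\subsection{Analyticity}
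As in the proof of \cite[Theorem 4.1]{CI}, we close the equations up to a total differential system. In the present variables one differentiation is enough.

\begin{prop}\label{closed}
Near a point where $F_0G_0\ne0$, the transformation is real-analytic and is determined by the values at that point of the twelve functions
\begin{equation}\label{twelve}
F,\ G,\ P,\ Q,\ r,\ s,\ P_h,\ P_k,\ Q_h,\ Q_k,\ w_1,\ w_2 .
\end{equation}
Each $w_i$ is either identically zero or nowhere zero.
\end{prop}

\begin{proof}
From $w_i=Pp_i'(k)=Qq_i'(h)$ we get $dw_i=w_i(P_h\,dh/P+Q_k\,dk/Q)$, which proves the last assertion. Differentiating the first part of \eqref{two} by $k$ and using \eqref{one} gives
\[
FQ_{kk}=Q_{hk}+rQ_k+w_1/P=FG(Q_{hk}+w_2/P)+sFQ_k .
\]
This equation and its counterpart for $P$ determine $Q_{kk}$ and $P_{hh}$, together with
\begin{equation}\label{mixed}
\begin{aligned}
\Delta Q_{hk}&=(sF-r)Q_k+(FGw_2-w_1)/P,\\
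\Delta P_{hk}&=(rG-s)P_h+(FGw_1-w_2)/Q .
\end{aligned}
\end{equation}
Next, $\eta_k=G\eta_h$ gives $Q_{hh}=Q_{hk}/G$. The identity $\alpha_h=F\alpha_k$ gives
\[r'Q=F(Q_{hk}+rQ_k)-Q_{hh}-rQ_h.\]
The same steps give $P_{kk}$ and $s'$. By \eqref{hk}, the $u$- and $v$-derivatives of the functions \eqref{twelve} are therefore polynomials in those functions and $1/(FG\Delta PQ)$. Integrating along coordinate lines, we obtain uniqueness and analyticity from the theory of analytic ODEs.
\end{proof}

Except in Case 0 below, we work on a small connected neighborhood of a point where $F_0G_0\neq0$. An identity that holds on an open subset then holds throughout.

\section{Separation of variables}\label{sep-sec}

Call a nonvanishing function \emph{separable} if it is a function of $h$ times a function of $k$. If $w\ne0$ for some reduction, then $P/Q=q'/p'$ is separable. The next lemma is the main step of the proof.

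\begin{lemma}\label{sep}
If $P/Q$ is separable and some reduction has $\mu\not\equiv0$, then $P$ and $Q$ are separable.
\end{lemma}

\begin{proof}
Take the reduction to be $h+k$, so that $S=\di_h-\di_k$, $SP=q$ and $SQ=-p$. Put
\[
\theta=p/Q,\qquad \phi=q/P,\qquad \sigma=\theta+\phi=\mu/(PQ),\qquad \delta=\theta-\phi,
\]
and work where $\sigma\ne0$. We have $S\log|P/Q|=\sigma$. Since $p'/Q=q'/P$, we also have $S\sigma=\theta^2-\phi^2=\sigma\delta$. As $S$ commutes with $\di_h\di_k$, it follows that
\begin{equation}\label{sums}
\sigma_{hk}=0,\qquad (\sigma\delta)_{hk}=0 .
\end{equation}
Let $\Omega=(\log|P|)_{hk}=(\log|Q|)_{hk}$. Then $\theta_h\theta_k=\theta\theta_{hk}+\Omega\theta^2$, and likewise for $\phi$. The first equation in \eqref{sums} gives $\theta_{hk}=-\phi_{hk}=\frac12\delta_{hk}$. The second then becomes $\sigma(\delta_{hk}+\Omega\delta)=0$. Hence
\begin{equation}\label{grad}
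\delta_{hk}=-\Omega\delta,\qquad 2\theta_h\theta_k=\Omega\sigma\theta,\qquad 2\phi_h\phi_k=\Omega\sigma\phi .
\end{equation}

Suppose that $\Omega\not\equiv0$. If $\delta\equiv0$, then $0=\frac12S\sigma=S\theta=\theta^2-p'/Q$. This makes $Q=p^2/p'$ a function of $k$, a contradiction. So $\delta_{hk}\not\equiv0$, and we may work where $\delta_{hk}$, $\Omega$, $\theta$ and $\phi$ are all nonzero.

Since $(\log|\theta|)_{hk}=-\Omega$, equation \eqref{grad} gives
\[
\bigl(\log|\theta_h/\theta|\bigr)_k=-\Omega\theta/\theta_h=-2\theta_k/\sigma,\qquad
\bigl(\log|\theta_k/\theta|\bigr)_h=-2\theta_h/\sigma ,
\]
and the same holds for $\phi$. By \eqref{grad} again, the ratio of $\theta_h\theta_k/\theta^2$ to $\phi_h\phi_k/\phi^2$ is $\phi/\theta$, which is separable. Applying $\di_h\di_k$ to the logarithm of this ratio gives $(\delta_k/\sigma)_h+(\delta_h/\sigma)_k=0$, that is,
\[2\sigma\delta_{hk}-\sigma_h\delta_k-\sigma_k\delta_h=0 .\]
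But \eqref{sums} says that $\sigma\delta_{hk}+\sigma_h\delta_k+\sigma_k\delta_h=0$. Adding these, we get $3\sigma\delta_{hk}=0$, a contradiction.
\end{proof}

The second lemma concerns separation in $u$ and $v$. It is close to \cite[Lemma 4.13 and Proposition 4.14]{CI}.

\begin{lemma}\label{web}
If $FG$ is a function of $u$ times a function of $v$, then there are constants $C,m,n$ such that
\[FG=Ce^{mu-nv},\qquad r=mF-n,\qquad s=m-nG .\]
\end{lemma}

\begin{proof}
Put $m(u)=(\log|FG|)_u$ and $n(v)=-(\log|FG|)_v$. Applying $\di_h$ and $\di_k$ to $\log|FG|$ gives the formulas for $r$ and $s$, and then $r_k=0$ gives $Fm'=Gn'$. It suffices to show that $m'=0$.

Suppose that $m'\neq0$ on an open set. Then $F$ is not constant, since $mF=n$ would make $m$ constant. Both $FG$ and $F/G=n'/m'$ separate in $u$ and $v$, so $\log|F|=A(u)+B(v)$. From $F_k=0$ we get $G=-A'/B'$, and hence $m=A'+A''/A'$. From $G_h=0$ we get $FA''/A'=B''/B'$. The $u$-derivative of this last equation is $F\bigl(A''+(A''/A')'\bigr)=0$, which says that $m'=0$.
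\end{proof}

\section{Classifying the transformations}\label{class-sec}

\subsection*{Case 0: $F_0G_0\equiv0$}
On some open set one factor vanishes, and by symmetry we may assume that $Q=0$. Lemma \ref{red} gives $p_1=p_2=0$ and $\alpha=\eta=\mu=\xi=0$. The equations are $u_{xy}=\kappa(u)u_y$ and $v_{xy}=\beta(v)v_y$. They are Monge-integrable, since $u_x-\int\kappa\,du$ and $v_x-\int\beta\,dv$ are independent of $y$.

\medskip
From now on $F_0G_0\ne0$, and we distinguish three cases:
\begin{enumerate}
\item $w_1=w_2=0$;
\item some $w_i\ne0$, and $\mu\equiv\xi\equiv0$;
\item some $w_i\neq0$, and $\mu,\xi$ do not both vanish identically.
\end{enumerate}
In Case 3, Lemma \ref{sep} shows that $P$ and $Q$ are separable.

By Proposition \ref{closed}, the germs of transformations at a fixed point $(u_0,v_0)$ form a subset of $\mathbb R^{12}$. Dimension refers to this subset.

\begin{theorem}\label{ten}
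The transformations of sine-Gordon type with $F_0G_0\neq0$ form a set of dimension at most $10$.
\end{theorem}

\begin{proof}
In each case two of the values \eqref{twelve} are determined by the others. In Case 1 these are $w_1$ and $w_2$. In Case 2 they are $r$ and $s$, because Lemma \ref{red} gives
\begin{align*}
\mu&=P(FQ_k-Q_h)+Q(P_h-FP_k)-rPQ,\\
\xi&=P(Q_k-GQ_h)+Q(GP_h-P_k)-sPQ .
\end{align*}
In Case 3 we have $Q_{hk}=Q_hQ_k/Q$ and $P_{hk}=P_hP_k/P$. So \eqref{mixed} determines $w_1$ and $w_2$ if $FG\ne-1$ at the point. If $FG=-1$ there, then $G$ is determined by $F$, and \eqref{mixed} determines $w_2$.
\end{proof}

We now integrate each case. In the normal forms, $X$ is a reparametrization of $h$, $Y$ is a reparametrization of $k$, and the other parameters are constants. We write $E_c(t)=\int_0^te^{c\tau}\,d\tau$.

\subsection*{Case 1: $w_1=w_2=0$}

\begin{prop}\label{case1}
In Case 1 the transformation is equivalent to one of the following:
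\begin{enumerate}
\item[(I)] $X_y$, $Y_x$, $u$ and $v$ are affine functions of $X,Y$;
\item[(II)] $X_y=Y_x=1$, \ $u=a_1E_\alpha(X)+a_2E_\kappa(Y)$, \ $v=a_3E_\eta(X)+a_4E_\beta(Y)$;
\item[(III)] $X_y=a_1X+a_2Y$, \ $Y_x=a_3X+a_4Y$, \ $u=\log|Y/X|$, \ $v=Y-X$;
\item[(IV)] $X_y=a(Y-X)$, \ $Y_x=b(Y-X)$, \ $u=\log|Y/X|$, \ $v=\log\left|\frac{Y+1}{X+1}\right|$;
\item[(V)] $X_y=ae^Y$, \ $Y_x=bY+c$, \ $u=Y-\log|X|$, \ $v=Y-\log|X+1|$.
\end{enumerate}
\end{prop}

\begin{proof}
Here the $p_i$ and $q_i$ are constants. If $Q_k\equiv P_h\equiv0$, then $\alpha,\beta,\eta,\kappa$ are constant by \eqref{two}, and we can choose $X,Y$ with $X_y=Y_x=1$. Lemma \ref{red} then reads $u_{XX}=\alpha u_X$, $u_{YY}=\kappa u_Y$, and similarly for $v$. This is (II).

Otherwise \eqref{two} shows that Lemma \ref{web} applies. Differentiating \eqref{two} by $u$ and by $v$ gives
\begin{equation}\label{odes}
\begin{aligned}
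\alpha'&=m(\alpha+p_1),&\qquad \eta'&=n(\eta+p_2),\\
\kappa'&=-m(\kappa+q_1),& \beta'&=-n(\beta+q_2).
\end{aligned}
\end{equation}
Now differentiate $\alpha-\eta=rQ$ by $h$ and $\beta-\kappa=sP$ by $k$. Using \eqref{one}, \eqref{odes}, $r'=mFr$ and $s'=-nGs$, we obtain
\begin{equation}\label{consts}
mp_1F=np_2,\qquad mq_1=nq_2G .
\end{equation}
If $m=n=0$, then $F,G,\alpha,\beta,\eta,\kappa$ are constant. By \eqref{one} and \eqref{two}, so are the first derivatives of $P$ and $Q$. This is (I).

Suppose that $(m,n)\neq(0,0)$. Each of $r,s$ is identically zero or nowhere zero, and they are not both zero because $FG\ne1$. By the interchanges and by rescaling $u$ and $v$, we may assume that $r\ne0$, $m=1$ and $n\in\{0,1\}$. Since $F$ is not constant, \eqref{consts} gives $p_1=np_2=0$. Put $X=1/r$. Then $FX=1+nX$ and $dX=-FX\,dh$, so
\[
du=dk-\frac{dX}{X},\qquad dv=G\,dk-\frac{dX}{1+nX},\qquad X_y=-XFQ .
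\]
Since $p_1=0$, the product $FQ=Q/U_1$ is a function of $u$. Its derivative is $\alpha$, and $\alpha'=\alpha$. If $n=1$, the same reasoning applies to $Q$ as a function of $v$. Thus, with spans taken over $\mathbb R$,
\begin{equation}\label{spans}
X_y\in\spn\{X,Xe^u\},\qquad X_y\in\spn\{1+X,(1+X)e^v\}\ \text{ if } n=1 .
\end{equation}

If $s=0$, then $n=G=1$. With $Y=k$, the functions $u,v$ are as in (V), and \eqref{spans} gives $X_y=ae^Y$. Also $\kappa(u)=\beta(v)$ is constant. Hence $P_k$ is constant, and $P_h=F(\kappa+q_1)=-F\kappa'=0$. This is (V).

If $s\ne0$, then \eqref{consts} gives $q_1=nq_2=0$. Put $Y=G/s$, so that $dY=Y\,dk$ and $G=Y/(1+nY)$. Then $u,v$ are as in (III) if $n=0$, and as in (IV) if $n=1$. The argument for \eqref{spans} also applies to $Y_x=YP$. So $X_y$ and $Y_x$ both lie in $\spn\{X,Y\}$, and if $n=1$ they lie in $\spn\{1+X,1+Y\}$ as well. This gives (III) and (IV).
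\end{proof}

\subsection*{Case 2: some $w_i\neq0$, and $\mu=\xi=0$}

\begin{prop}\label{case2}
In Case 2 the transformation is equivalent to
\begin{enumerate}
\item[(VI)] $X_y=Y_x=B$, \ $u=\log|Y/X|$, \ $v=\log\left|\frac{Y-Y_0}{X-X_0}\right|$,
\end{enumerate}
where $B=aX+bY-XY$ and $B(X_0,Y_0)=0$.
\end{prop}

\begin{proof}
Assume that $w_1\ne0$, and use $X=q_1$ and $Y=p_1$ as coordinates. Then $P=Q=w_1$, and we call this function $B$. Since $p_2'(Y)=q_2'(X)$, the function $p_2$ is affine. For each reduction, the definitions of $p$ and $q$ give
\begin{equation}\label{SB}
SB=U'B-pU,\qquad (U'+V')B=pU+qV .
\end{equation}
By Lemma \ref{red}, $\mu=\xi=0$ means that $pU+qV=0$ for both reductions. Hence $U'=-V'$ is constant for both.

For $u$ we have $YU_1+XV_1=0$. After an affine change, $U_1=-X$, $V_1=Y$ and $u=\log|Y/X|$. Thus $S_1=-D$, where $D=X\di_X+Y\di_Y$. Equation \eqref{SB} says that $H=B+XY$ satisfies $DH=H$.

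For $v$ we have $S_2=jD+T$, where $j=U_2'$ and $T$ is a constant vector field, pointwise independent of $D$. Equation \eqref{SB} gives $TB=jXY-p_2U_2$. So $TH$ is a polynomial, and it is constant because it is homogeneous of degree $0$. The Hessian of $H$ therefore annihilates both $T$ and $D$, and so $H=aX+bY$.

If $j=0$, the coefficient of $X$ in $S_2B=-p_2U_2$ gives $V_2=0$, which is impossible. So we can scale $v$ to make $U_2=-(X-X_0)$ and $V_2=Y-Y_0$. Evaluating the polynomial identity $S_2B=-B-p_2U_2$ at $(X_0,Y_0)$ gives $B(X_0,Y_0)=0$.
\end{proof}

\subsection*{Case 3: some $w_i\ne0$, and $\mu,\xi$ not both zero}

\begin{prop}\label{case3}
In Case 3 the transformation is equivalent to one of the following:
\begin{enumerate}
\item[(VII)] $X_y=Q(Y)$, \ $Y_x=P(X)$, \ $u=X+Y$, \ $v=X-Y$, where $P''=\epsilon P$, $Q''=\epsilon Q$ and $\epsilon=\pm1$;
\item[(VIII)] $X_y=Y_x=XY$, \ $u=\log|XY|$, \ $v=\log|Y/(X-a)|$, where $a\ne0$.
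\end{enumerate}
\end{prop}

\begin{proof}
Since $P$ and $Q$ are separable, we can reparametrize so that $P=P(h)$ and $Q=Q(k)$. For each reduction, $p'/Q=q'/P$ is then a constant $c$, and
\begin{equation}\label{ode}
pU=U'Q+VQ',\qquad qV=V'P+UP',\qquad p'=cQ,\qquad q'=cP .
\end{equation}
The constants $c_1,c_2$ are not both zero. So $Q$ is not constant, since otherwise $p=QU'/U$ would be constant for both reductions. Likewise $P$ is not constant.

For a reduction with constant $U$ and $V$, equations \eqref{ode} give
\begin{equation}\label{osc}
Q''=c\,(U/V)\,Q,\qquad P''=c\,(V/U)\,P .
\end{equation}
Suppose both reductions are of this kind, and scale $h,k$ so that $u=h+k$. Then $c_1=c_2U_2/V_2=c_2V_2/U_2\neq0$. Independence of $u$ and $v$ forces $V_2=-U_2$, and a further scaling gives (VII).

Otherwise, by symmetry, some reduction has nonconstant $U$. For any such reduction, the coefficients in $U'=(p/Q)U-VQ'/Q$ must be independent of $k$. Thus there are constants $\lambda$ and $\gamma\neq0$ with
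\[U'=\lambda U-\gamma,\qquad VQ'=\gamma Q,\qquad \lambda Q'=cQ .\]
Call $Q$ \emph{exponential} if $Q'/Q$ is constant. We have shown:
\begin{enumerate}
\item[$(*)$] If $U$ is nonconstant, then either $Q$ is exponential and $V$ is constant, or else $Q$ is not exponential, $V$ is nonconstant, $c=0$ and $U'$ is constant.
\end{enumerate}
The mirror image of $(*)$, with $(U,Q)$ and $(V,P)$ interchanged, also holds.

\smallskip
\emph{$Q$ is exponential.} If not, our reduction has $c=0$ and $V$ nonconstant. By the mirror image of $(*)$, $P$ is not exponential and $V'$ is constant. Hence $Q''/Q=\gamma(\gamma-V')/V^2$ is either zero or nonconstant. The other reduction has $c\ne0$, so $(*)$ and its mirror image show that its $U$ and $V$ are constant. This contradicts \eqref{osc}.

Rescale $k$ so that $Q'=Q$. Consider a reduction with constant $V$, scaled so that $V=1$. Then \eqref{ode} gives $p/Q=(U'+1)/U=c$ and $q=UP'$. Hence $\mu=QM$, where $M=P'+cP$. Since $S\mu=0$, we obtain
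\begin{equation}\label{M}
U'=cU-1,\qquad UM'=M,\qquad M=Ce^{ch}/U
\end{equation}
for some constant $C$.

\smallskip
\emph{$P$ is exponential.} If not, a reduction with nonconstant $V$ would have nonconstant $U$, contrary to $(*)$. So both reductions satisfy \eqref{M}, with $M_1,M_2\not\equiv0$. As $U_1\ne U_2$, we have $c_1\neq c_2$. Therefore $P$ and $P'$ are constant linear combinations of $M_1$ and $M_2$.

Each $U_i$ extends to an entire function of $h$ whose zeros are simple. So $M_1$, $M_2$, $P$ and $P'$ are meromorphic, with at most simple poles. A pole of $P$ would be a multiple pole of $P'$, so $P$ is entire. Then each $M_i=P'+c_iP$ is entire, and neither $U_i$ has a complex zero. But every nonconstant solution of $U'=cU-1$ has one, a contradiction.

\smallskip
Rescale $h$ so that $P'=P$, and put $X=P$ and $Y=Q$. Then $X_y=Y_x=XY$. By $(*)$, each reduction has $U$ or $V$ constant. If $V=1$, then $M=(1+c)P$, and \eqref{M} leaves two possibilities:
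\begin{itemize}
\item $U=1$, and the reduction is $\log|XY|$;
\item $c=-1$, $\mu=0$ and $U=a/X-1$, and the reduction is $\log|Y/(X-a)|$.
\end{itemize}
If $U$ is constant, the same holds with $X$ and $Y$ interchanged. Since $\mu$ and $\xi$ are not both zero, one reduction is $\log|XY|$. The other has nonconstant $U$, and this gives (VIII).
\end{proof}

We can now collect the results. Below, ``linear'' means linear with constant coefficients, possibly inhomogeneous.

\begin{theorem}\label{main}
Near a point where $F_0G_0\ne0$, every transformation of sine-Gordon type is equivalent to one of {\rm(I)--(VIII)}. Conversely, each of these is such a transformation wherever $u_Xu_Yv_Xv_Y\neq0$ and $du\wedge dv\ne0$. The set of these transformations has dimension $8$. Up to equivalence, the underlying equations are as follows.
\begin{itemize}
\item If $F_1$ and $G_1$ are constant, then either both equations are linear, or $F_1G_1=-1$ and they are one of the pairs
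\begin{align*}
u_{xy}&=c_1e^u+c_2e^{-u},& v_{xy}&=c_3e^v+c_4e^{-v};\\
u_{xy}&=c_1\cos u+c_2\sin u,& v_{xy}&=c_3\cos v+c_4\sin v.
\end{align*}
\item If $F_1$ and $G_1$ are functionally dependent but not both constant, then one of them, say $G_1$, is constant. Either both equations are linear, or they are one of the pairs
\begin{align*}
u_{xy}&=c_1e^u,& v_{xy}&=c_2e^vv_x;\\
u_{xy}&=c_1e^uu_x,& v_{xy}&=c_2e^vv_x;\\
u_{xy}&=c_1e^u(u_x-b)+bu_y,& v_{xy}&=c_2e^v(v_x-b)+bv_y .
\end{align*}
\item If $F_1$ and $G_1$ are functionally independent, then either both equations are linear and the transformation has type {\rm(II)}, or
\[u_{xy}=c_1e^uu_x+c_2e^{-u}u_y .\]
In the latter case the second equation is either linear or
\[v_{xy}=c_3e^vv_x+c_4e^{-v}v_y,\qquad c_1c_2=c_3c_4 .\]
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion is contained in Propositions \ref{case1}--\ref{case3}. We compute the equations and the functions $F=u_X/v_X$, $G=v_Y/u_Y$ for each type, which also proves the converse. Since $F=F(h)$ and $G=G(k)$, these two functions are independent exactly when neither is constant.

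In (I) and (II), Lemma \ref{red} gives constant $\alpha,\kappa,p,q$ and $\mu'$, and likewise for $v$. So both equations are linear. In (I), $F$ and $G$ are constant.

In (III), (IV) and (VI), let $a_2$ be the coefficient of $Y$ in $X_y$, and $a_3$ the coefficient of $X$ in $Y_x$. Then
\[u_{xy}=(Y_x/Y)_y-(X_y/X)_x=-a_2(Y/X)u_x-a_3(X/Y)u_y .\]
In (III), $X$ and $Y$ both satisfy $(\di_y-a_1)(\di_x-a_4)z=a_2a_3z$, and hence so does $v$. In (IV) and (VI), the equation for $v$ is found by moving the origin to $(-1,-1)$ or to $(X_0,Y_0)$. This preserves the form of the system and the product $a_2a_3$; in (VI) we use $(a-Y_0)(b-X_0)=ab$.

Neither $F$ nor $G$ is constant in (III) or (IV). In (VI) we have $F=(X-X_0)/X$ and $G=Y/(Y-Y_0)$, with $(X_0,Y_0)\neq(0,0)$. If $G$ is constant, then $Y_0=0$ and $a=0$, which gives the second pair in the second item.

In (V), $G=1$ and $F$ is nonconstant. We find $u_{xy}=bu_y-(ae^Y/X)(u_x-b)$, and the same equation for $v$ with $X+1$ in place of $X$.

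In (VII), $F=1$ and $G=-1$. Here $u_{xy}=PQ'+QP'$ and $v_{xy}=PQ'-QP'$. These are functions of $u$ and of $v$, respectively, and they satisfy $\mu''=\epsilon\mu$ and $\xi''=\epsilon\xi$.

In (VIII), $G=1$ and $F$ is nonconstant. Here $u_{xy}=2XY$ and $v_{xy}=-aYv_x/(X-a)$.

It remains to count parameters. Type (I) consists of constants $F_1,G_1$ and arbitrary affine functions $F_0,G_0$, so it has dimension $8$. In type (II) we may put the base point at $X=Y=0$, and eight constants remain. Each of the other normal forms contains at most four constants, and the affine changes of $u$ and $v$ contribute four more.
\end{proof}

\section{Discussion}\label{disc-sec}

Type (VII) contains \eqref{sg}. In type (VI), a potential with $z_x=X$ and $z_y=Y$ satisfies Thomas's equation $z_{xy}=az_x+bz_y-z_xz_y$ \cite{Th}, which becomes linear in the unknown $e^z$.

When $F_1$ and $G_1$ are independent, the list in \cite[Theorem 4.17]{CI} is divided according to whether the four functions
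\[A_0=-\frac{dr}{dF},\qquad B_0=r+FA_0,\qquad C_0=-\frac{ds}{dG},\qquad D_0=s+GC_0\]
are all constant. The nonconstant case is the one left open there. In types (III), (IV) and (VI) we have $r=F-n$ and $s=1-nG$, with $n=0$ or $1$, so all four are constant. In type (II), equations \eqref{one} give $A_0=\eta/(FQ)$ and $B_0=\alpha/Q$, where $(FQ)_h=\alpha F$ and $Q_h=\eta$. These are constant exactly when $\alpha\eta=0$. Similarly, $C_0$ and $D_0$ are constant exactly when $\beta\kappa=0$.

The open family therefore consists of the transformations (II) with
\[\alpha\neq\eta,\qquad \beta\ne\kappa,\qquad (\alpha\eta,\beta\kappa)\neq(0,0).\]
It is not empty, contrary to the conjecture in \cite{CI}, but it involves only linear equations. For example, take $X_y=X$ and $Y_x=Y$, with $u=X^2+Y$ and $v=X+Y^2$. Then
\[u_{xy}=2u_x+u_y-2u,\qquad v_{xy}=v_x+2v_y-2v,\qquad A_0=1/(2X^2).\]

After rescaling $u$ and $v$, and possibly interchanging them, Theorem \ref{main} gives the list printed in \cite[Theorem 4.17]{CI}, with two corrections.
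\begin{enumerate}
\item Pairs of linear equations must also be allowed when $F_1,G_1$ are independent and $A_0,\dots,D_0$ are constant. The system $X_y=X$, $Y_x=Y$ with $u=\log X+Y$ and $v=X+\log Y$ is an example. It relates $u_{xy}=u_y-1$ to $v_{xy}=v_x-1$.
\item In three of the pairs printed for constant $G_1$, the derivatives $v_x$ and $v_y$ are transposed. By \eqref{one}, constant $G_1$ forces the coefficient of $v_y$ to be constant. The forms given here agree with those derived in the proof of \cite[Proposition 4.5]{CI}.
\end{enumerate}

The method depends on quasilinearity, which produces the system \eqref{sys}, and on autonomy, which confines the problem to a plane. It does not address transformations lacking either property.

\end{document}
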